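# Auctions with Interdependence and One-Bit Externalities: Tight Approximation in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For single-item auctions with binary signals and interdependent values that are submodular over signals (SOS), Amer and Talgam-Cohen showed that a truthful 2-approximation to the optimal welfare exists. Their construction takes exponential time, and they asked for an efficient one. We give a polynomial-time mechanism, as the second level of a hierarchy that contains all monotone valuations. At level $d$ the optimal ratio is exactly $d$. Level 1 is private values, and level 2 contains all subadditive valuations. Signals may take any finite number of values, provided each affects the other bidders through a single bit. For binary signals the mechanism is universally truthful. We also prove that the factor 2 requires public valuation functions: if they are private, no truthful mechanism beats 2.04, even for three bidders with binary signals and affine valuations.

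## 1 Introduction

In the interdependent values model of Wilson [13] and Milgrom and Weber [11], a bidder's value for an item depends on information held by her rivals. A firm bidding for drilling rights, for instance, would revise its value on learning that a competitor's survey had found oil. Each bidder $i\in[n]$ holds a private signal $s_i$, and her value is a public function $v_i(s_1,\dots,s_n)$.

Even for a single item, this puts truthfulness in conflict with welfare. A bidder who reports good news may raise a rival's value above her own, yet a truthful mechanism cannot lower her chance of winning for doing so. Allocation probability given to her at a low signal is therefore a commitment at every higher signal. Commitments to different bidders can meet at one profile and add up to more than one item.

Eden et al. [3] showed that submodularity over signals (SOS) limits this conflict. They gave a truthful 4-approximation and a lower bound of 2. Amer and Talgam-Cohen [1] closed the gap for binary signals, by filling in a table of all $2^n$ profiles and propagating commitments between its entries. They left two questions open. Can the allocation at a reported profile be computed efficiently? Does the factor 2 extend beyond binary signals?

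### Our Results and Organization

We answer the first question positively, and the second for signals with *one-bit externalities*. Such a signal ranges over any finite ordered set and may affect its owner's value in any monotone way, but her rivals care only about whether it passes a threshold. Binary signals are a special case.

Submodularity turns out to be stronger than needed. We say that a valuation has *degree $d$* if, for any $d$ rivals with high signals, the $d$ values obtained by lowering one of these signals add up to at least the original value. Our main result (Theorem 1) is that the optimal truthful ratio for degree $d$ is exactly $d$, and that it is attained in polynomial time.

| Valuations | Degree | Optimal ratio |
|---|---|---|
| Private values | $1$ | $1$ |
| SOS, and more generally subadditive | $2$ | $2$ |
| $r$-self-bounding, for an integer $1\le r<n$ | $r+1$ | $r+1$ |
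| All monotone valuations | $n$ | $n$ |

The main idea is to replace propagation by a local test. The commitments that a profile inherits are hard to compute recursively, but they belong to an easily recognized set of bidders, whom we call *incumbents*. We make a new commitment only if the bidders with high signals cannot supply enough welfare when all incumbents must be served. We then show that every bidder holding a commitment has a positive total margin in pairwise comparisons with any $d$ other high bidders. Margins are antisymmetric, so $d+1$ commitments never meet.

*Example.* Let $d=2$, with binary signals and $v_1=3s_2$, $v_2=3s_1$, $v_3=2s_1+2s_2$. At $(1,0,0)$ the only high bidder has value zero, so the mechanism commits probability $\frac12$ to bidder 2. Symmetrically, it commits $\frac12$ to bidder 1 at $(0,1,0)$. Both commitments reach $(1,1,0)$, where the values are $(3,3,4)$. Nothing is left for bidder 3, but the welfare is 3, which is enough.

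*Extensions.* For binary signals, the mechanism is a uniform lottery over $d$ deterministic truthful mechanisms, each running in polynomial time (Theorem 2). For SOS it thus needs one random bit. If valuation functions are private, the factor 2 is impossible even with binary signals (Theorem 3). To our knowledge this is the first separation between the optimal single-item SOS ratios for public and private valuation functions.

We do not settle the second question in full. When one signal can affect rivals at several levels, we neither obtain the factor 2 nor rule it out.

*Organization.* Section 2 presents the setting, and Section 3 states the results and describes the mechanism. Section 4 contains the analysis, and Section 5 concludes. The appendices cover running time, universal truthfulness, tightness and private valuation functions.

### Additional Related Work

The closest work is [1]. We take from it the preference for bidders with high signals, which goes back to the High-if-possible mechanism of Eden et al. [2]. Our Observation 1 generalizes the lemma of [1] that two inherited commitments supply enough welfare. The summation in our Lemma 3 generalizes the base case of its inductive lemma on "bridge" bidders. Our local test removes the need for that induction.

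For general signals and SOS, Lu, Sun and Zhou [10] obtained a 3.315-approximation. Feldman [7] recently proved that 3 is the optimal ratio for universally truthful mechanisms. She also notes that an integrality result of Loiseau, Mauras and Xu [9] turns the allocation rule of [1] into a lottery over deterministic mechanisms. That argument starts from the exponential-size table, whereas our lottery is computed locally. Comparing two agents while ignoring their effect on each other is a device from impartial selection [8].

Private valuation functions were introduced by Eden, Goldner and Zheng [6]. Eden et al. [4] introduced $r$-self-bounding valuations and gave a $4(r+1)\ln 2$-approximation, for general signals and private functions. For private SOS valuations a 5-approximation is given in [5].

## 2 Setting

*Signals.* There is one item and there are $n$ bidders. Bidder $i$'s signal lies in a finite totally ordered set. A nonempty initial segment of this set consists of *low* signals, the largest of which is $\ell_i$. The remaining signals are *high*. For a profile $s$, let $S=S(s)$ be the set of bidders with high signals. Signals are *binary* if every bidder has one low and one high signal; we then identify $s$ with $S$.

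*Values.* Bidder $i$'s value has the form $v_i(s)=v_i(s_i,S\setminus\{i\})$. It is nonnegative and weakly increasing in both arguments. We call this a setting with *one-bit externalities*. For brevity we write $T-j$ for $T\setminus\{j\}$, and $v_i(s_i,T)$ for $v_i(s_i,T-i)$.

*Who knows what.* Signals are private. Except in Appendix D, the valuation functions are public, and the mechanism accesses them through value queries.

### Valuations of Degree $d$

**Definition 1.** Let $1\le d\le n$. Valuation $v_i$ has *degree $d$* if for every $s_i$ and all $D\subseteq T\subseteq[n]-i$ with $|D|=d$,
$$v_i(s_i,T)\le\sum_{j\in D}v_i(s_i,T-j).$$

Degree 1 says that $v_i$ depends only on $s_i$. Degree $n$ is no restriction, since a bidder has only $n-1$ rivals.

If $v_i(s_i,\cdot)$ is subadditive, then $v_i$ has degree 2, because $T=(T-j)\cup(T-k)$ for $j\ne k$. Nonnegative submodular functions are subadditive, so SOS valuations have degree 2.

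A set function $f$ is *$r$-self-bounding* [4] if $\sum_{j\in T}(f(T)-f(T-j))\le rf(T)$ for all $T$. Restricting this sum to $r+1$ elements shows that monotone $r$-self-bounding valuations have degree $r+1$.

### 2.1 Auctions with Interdependence

*Randomized mechanisms.* A mechanism maps reports $s$ to allocation probabilities $x_i(s)$ with $\sum_i x_i(s)\le1$, and to expected payments $p_i(s)$.

*Truthfulness.* A mechanism is *ex post IC-IR* if, whenever the others report truthfully, truthful reporting maximizes a bidder's expected utility and makes it nonnegative. It is *universally truthful* if it is a report-independent lottery over deterministic ex post IC-IR mechanisms.

An allocation rule is *monotone* if each $x_i$ is weakly increasing in $s_i$. Monotone rules can be implemented [12]. Fix $s_{-i}$, and let $x^q$ and $v^q$ be bidder $i$'s allocation and value at her $q$-th lowest signal, with $x^0=0$. For reporting the $r$-th signal she pays
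$$\sum_{q\le r}(x^q-x^{q-1})\,v^q. \tag{1}$$
If her true value is $a$, her utility is $\sum_{q\le r}(x^q-x^{q-1})(a-v^q)$. The terms are nonnegative up to her true signal and nonpositive afterwards, which gives IC and IR.

Conversely, adding two incentive constraints gives the following necessary condition.

**(M)** Fix the others' reports. If one report of bidder $i$ corresponds to a strictly larger value $v_i$ than another, it receives at least as large an allocation.

*Welfare maximization.* Let $\mathrm{OPT}(s)=\max_i v_i(s)$ and $\mathrm{ALG}(s)=\sum_i x_i(s)v_i(s)$. A mechanism is a *$\rho$-approximation* if $\mathrm{ALG}(s)\ge\mathrm{OPT}(s)/\rho$ at every profile.

## 3 Main Result and Construction Overview

**Theorem 1.** For every single-item setting with one-bit externalities and valuations of degree $d$, there is an ex post IC-IR $d$-approximation. Its allocation and payments at a reported profile are computable in time polynomial in $n$ and the number of signals per bidder. For every $n\ge d$, no ex post IC-IR mechanism guarantees a ratio below $d$, even with binary signals.

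**Theorem 2.** For binary signals and valuations of degree $d$, there are $d$ deterministic ex post IC-IR mechanisms, each running in time $O(n^4)$, whose welfares add up to at least $\mathrm{OPT}(s)$ at every profile. A uniformly random one of them is a universally truthful $d$-approximation.

### 3.1 Construction Overview

We divide the item into $d$ shares of probability $1/d$ each. Let $\mathrm{top}(s)$ be the bidder of highest value, and $h(s)$ the bidder of highest value in $S$. In both cases ties go to the smallest index. Let $H(s)$ be the value of $h(s)$, with $H(s)=0$ if $S=\emptyset$.

**Incumbents.** A bidder $t\in S$ is an *incumbent* at $s$ if she would have the highest value after lowering her signal to $\ell_t$:
$$v_t(\ell_t,S)\ge v_j(s_j,S-t)\quad\text{for all } j\ne t.$$
Let $C(s)$ be the set of incumbents.

**Exposed profiles.** Suppose that some incumbents must receive one share each, and that the remaining shares go to $h(s)$. In the worst case, the total value of the shares is
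$$F(s)=\min_{A\subseteq C(s),\ |A|\le d}\ \Big(\sum_{t\in A}v_t(s)+(d-|A|)\,H(s)\Big).$$
A profile is *exposed* if $F(s)<\mathrm{OPT}(s)$.

**Claims.** Bidder $i$ has a *claim* at $s$ if there is a low signal $\sigma_i\le s_i$ such that $(\sigma_i,s_{-i})$ is exposed and has $i$ as its top bidder. We call that profile a *source* of the claim. Let $I(s)$ be the set of bidders with claims.

**Allocation.** Each bidder in $I(s)$ receives one share. The other $d-|I(s)|$ shares go to $h(s)$, or are withheld if $S=\emptyset$.

None of these definitions is recursive. The main technical step is to show that $|I(s)|\le d$.

## 4 Proof of Theorem 1

We begin with two observations about incumbents.

**Observation 1.** If $t\in C(s)$, then $v_t(s)\ge v_j(s_j,S-t)$ for all $j\ne t$. Moreover, any $d$ incumbents have total value at least $\mathrm{OPT}(s)$.

*Proof.* The first statement holds because $v_t(s)\ge v_t(\ell_t,S)$. Let $A$ be a set of $d$ incumbents and let $w=\mathrm{top}(s)$. If $w\in A$, the second statement is immediate. Otherwise, by Definition 1,
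$$\sum_{t\in A}v_t(s)\ge\sum_{t\in A}v_w(s_w,S-t)\ge v_w(s).\qquad\square$$

**Observation 2.** Let $s'$ be obtained from $s$ by raising bidder $k$'s signal, where $s_k$ and $s'_k$ are both low or both high. Then all other bidders' values are unchanged, and $C(s')\subseteq C(s)$.

*Proof.* The set $S$ is unchanged, and hence so are the other values. In the inequalities defining an incumbent, $s_k$ occurs only on the right-hand side. $\square$

We now prove the theorem, up to the lemmas of Sections 4.1–4.3.

*Proof of Theorem 1.* The allocation is feasible because $|I(s)|\le d$ by Lemma 3.

For monotonicity, fix $s_{-k}$ and raise $s_k$ to $s'_k$. By definition, if $k$ has a claim at $s$, she has one at $s'$. This settles the case $k\ne h(s)$, in which a claim is her only way to receive a share. If $k=h(s)$, then both signals are high and $k=h(s')$. Her allocations at the two profiles are
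$$1-\frac{|I(s)-k|}{d}\qquad\text{and}\qquad 1-\frac{|I(s')-k|}{d}.$$
By Lemma 4 the second is at least the first. The payments (1) therefore give an ex post IC-IR mechanism.

For welfare, suppose first that some low bidder has a claim at $s$. By Lemma 2 she is $\mathrm{top}(s)$, so her share alone yields $\mathrm{OPT}(s)/d$.

Suppose instead that no low bidder has a claim. Then $s$ is not exposed, since otherwise $\mathrm{top}(s)$ would be low by Lemma 1 and would have a claim with source $s$. Also $I(s)\subseteq C(s)$ by Lemma 2. Hence
$$d\cdot\mathrm{ALG}(s)=\sum_{t\in I(s)}v_t(s)+(d-|I(s)|)H(s)\ge F(s)\ge\mathrm{OPT}(s).$$
The running time is analyzed in Appendix A, and the lower bound is proved in Appendix C. $\square$

### 4.1 Exposed Profiles and Claims

**Lemma 1.** If $s$ is exposed, then $|C(s)|<d$, the bidder $\mathrm{top}(s)$ is low, and
$$\mathrm{OPT}(s)>\sum_{t\in C(s)}v_t(s)+(d-|C(s)|)H(s). \tag{2}$$

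*Proof.* Incumbents are high, so their values are at most $H(s)$. The minimum defining $F(s)$ is therefore attained by a set of size $\min\{d,|C(s)|\}$. If $|C(s)|\ge d$, Observation 1 gives $F(s)\ge\mathrm{OPT}(s)$, a contradiction. So $|C(s)|<d$, the minimum is attained at $A=C(s)$, and (2) follows. In particular $\mathrm{OPT}(s)>H(s)$, so the top bidder is low. $\square$

**Lemma 2.** Let $i\in I(s)$. If $i$ is low, then $i=\mathrm{top}(s)$. If $i$ is high, then $i\in C(s)$.

*Proof.* Let $(\sigma_i,s_{-i})$ be a source of the claim. If $i$ is low, moving from $\sigma_i$ to $s_i$ weakly raises her value and changes no other value, so she remains the top bidder. If $i$ is high, then for every $j\ne i$,
$$v_i(\ell_i,S)\ge v_i(\sigma_i,S)\ge v_j(s_j,S-i).\qquad\square$$

### 4.2 At Most $d$ Claims Meet

**Lemma 3.** At every profile, $|I(s)|\le d$.

*Proof.* Suppose first that a low bidder $w$ has a claim, with source $\sigma$. By Lemma 2, she is the only low bidder with a claim, and all other members of $I(s)$ lie in $C(s)$. By Observation 2 and Lemma 1, $|C(s)|\le|C(\sigma)|\le d-1$. So $|I(s)|\le d$.

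Now suppose that all members of $I(s)$ are high, and that $J\subseteq I(s)$ has $d+1$ elements. For distinct $i,j\in J$ define
$$a_{ij}=v_i(s_i,S-j),$$
which is $i$'s value when $j$'s signal is made low. We show that for every $i\in J$,
$$\sum_{j\in J-i}(a_{ij}-a_{ji})>0. \tag{3}$$
Summing (3) over $i\in J$ gives $0>0$, the desired contradiction.

Fix $i\in J$ and a source $\sigma=(\sigma_i,s_{-i})$ of her claim. The high bidders at $\sigma$ are $S-i$. Write
$$C=C(\sigma),\qquad m=|C|,\qquad H=H(\sigma),\qquad D=J-i.$$
For $j\in S-i$ let
$$u_j=v_j(\sigma),\qquad y_j=v_i(\sigma_i,S-j).$$
Then $u_j\le H$ for all such $j$. By Observation 1 applied at $\sigma$, we have $u_t\ge y_t$ for every $t\in C$.

By Lemma 1, $m<d$. Since $|D|=d$, the set $D\setminus C$ has at least $d-m\ge1$ elements. Let $D'$ consist of $d-m$ of them with the smallest values $y_j$. The set $C\cup D'$ consists of exactly $d$ high rivals of $i$ at $\sigma$. Definition 1 and inequality (2) give
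$$\sum_{t\in C}y_t+\sum_{j\in D'}y_j\ \ge\ v_i(\sigma)\ >\ \sum_{t\in C}u_t+(d-m)H.$$
Rearranging, and dropping the nonnegative terms $u_t-y_t$ for $t\in C\setminus D$, we get
$$\sum_{j\in D'}y_j>(d-m)H+\sum_{t\in C\cap D}(u_t-y_t). \tag{4}$$

The last sum is nonnegative, so some $j\in D'$ has $y_j>H$. By the choice of $D'$, every $j\in D\setminus(C\cup D')$ also has $y_j>H$. Adding these inequalities to (4) yields
$$\sum_{j\in D}y_j\ >\ |D\setminus C|\cdot H+\sum_{t\in C\cap D}u_t\ \ge\ \sum_{j\in D}u_j.$$
Finally, for $j\in D$ we have $y_j\le a_{ij}$, because $\sigma_i\le s_i$, and $u_j=v_j(s_j,S-i)=a_{ji}$. This proves (3). $\square$

### 4.3 Raising a High Signal Creates No Rival Claims

**Lemma 4.** Let $s'$ be obtained from $s$ by raising the signal of a bidder $k\in S(s)$. Then $I(s')-k\subseteq I(s)-k$.

*Proof.* Let $i\ne k$ have a claim at $s'$ with source $\sigma'=(\sigma_i,s'_{-i})$, and let $\sigma=(\sigma_i,s_{-i})$. These profiles differ only in $k$'s signal, which is high in both.

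Passing from $\sigma'$ to $\sigma$ weakly lowers $k$'s value and changes no other value. Hence $\mathrm{top}(\sigma)=i$ and $\mathrm{OPT}(\sigma)=\mathrm{OPT}(\sigma')$.

By Observation 2, $C(\sigma')\subseteq C(\sigma)$. The minimum defining $F(\sigma)$ thus ranges over at least the same sets as the one defining $F(\sigma')$, and each of them has a weakly smaller value at $\sigma$. So
$$F(\sigma)\le F(\sigma')<\mathrm{OPT}(\sigma')=\mathrm{OPT}(\sigma),$$
and $\sigma$ is a source of a claim for $i$ at $s$. $\square$

## 5 Summary and Future Directions

With one-bit externalities, the optimal truthful ratio equals the degree of the valuations, and a local rule attains it. For binary signals and SOS, the optimal factor 2 is compatible with polynomial time and universal truthfulness, but not with private valuation functions.

The main open question is whether 2 is achievable in expectation for SOS valuations with arbitrary externalities. Our mechanism gives spare shares to a high bidder, which is safe because raising her signal further cannot affect her rivals' values. With more levels of externality, these shares become commitments themselves. By [7], a positive answer cannot be universally truthful. Two further directions are an efficient factor 2 for matroid settings, and the exact ratio for private valuation functions.

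## A Main Algorithm

**Algorithm 1.** *Input:* a reported profile $s$, the degree $d$, and query access to the valuations.

1. Set $I=\emptyset$.
2. For each bidder $i$ and each low signal $\sigma_i\le s_i$:
   - Let $\sigma=(\sigma_i,s_{-i})$, and compute $\mathrm{top}(\sigma)$, $H(\sigma)$ and $C(\sigma)$.
   - If $\mathrm{top}(\sigma)=i$, $|C(\sigma)|<d$ and inequality (2) holds at $\sigma$, add $i$ to $I$.
3. Give probability $1/d$ to each member of $I$.
4. If $S(s)\ne\emptyset$, give the remaining probability to $h(s)$.
5. Charge the payments (1).

The test in Step 2 is correct: Lemma 1 shows that an exposed profile passes it, and when $|C(\sigma)|<d$ the right-hand side of (2) is at least $F(\sigma)$.

### A.1 Computational Complexity

We count value queries and arithmetic operations at unit cost. Let $K$ be the largest number of signals of a bidder. Computing $C(\sigma)$ takes time $O(n^2)$, so the allocation takes time $O(Kn^3)$. Each payment requires at most $K$ further evaluations of the allocation rule. For binary signals the allocation takes time $O(n^3)$, compared with $O(n^3 2^n)$ for the table of [1].

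## B Universal Truthfulness

*Proof of Theorem 2.* Form a directed graph on the subsets of $[n]$. For every exposed profile $S$, draw an edge from $S$ to $S\cup\{w\}$, where $w=\mathrm{top}(S)$, and label it $w$. By Lemma 1, $w\notin S$.

Every vertex has at most one outgoing edge. The edges incident to $S$ correspond exactly to the claims at $S$: incoming edges to claims of high bidders, and the outgoing edge to the claim of a low bidder. By Lemma 3, at most $d$ edges are incident to any vertex.

Color the edges with $1,\dots,d$, processing the vertices in decreasing order of size. When $S$ is processed, its outgoing edge, if any, has already been colored. Give the incoming edges of $S$, in increasing order of label, the smallest colors other than that of the outgoing edge. There are enough colors, and the edges incident to any vertex receive distinct colors.

For each color $c$, define a deterministic rule $M_c$. At profile $S$, if an incident edge has color $c$, the item goes to the bidder labeling that edge. Otherwise it goes to $h(S)$, or is withheld if $S=\emptyset$.

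Each $M_c$ is monotone. A low bidder $w$ can win at $S$ only through the outgoing edge of $S$. That edge is also incident to $S\cup\{w\}$, so she wins there too. With the payments (1), $M_c$ is ex post IC-IR.

Averaging over $c$ gives one share to each bidder with a claim and the remaining shares to $h(S)$. This is the rule of Theorem 1, so the $d$ welfares add up to at least $\mathrm{OPT}(S)$.

To evaluate $M_c$ at $S$, follow outgoing edges from $S$ until reaching a vertex that has none. This takes at most $n$ steps. Then return along the same path, computing the claims and coloring the incoming edges at each vertex. Each vertex takes time $O(n^3)$, for a total of $O(n^4)$. The winner's payment needs at most one more evaluation. $\square$

## C Tightness

We use the product example of Eden et al. [2]. Let signals lie in $\{0,1\}$, let $\varepsilon\in(0,1)$, and define
$$v_i=\varepsilon s_i+\prod_{j\in[d]-i}s_j\quad(i\le d),\qquad v_i=\varepsilon s_i\quad(i>d).$$
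Each bidder's value depends on at most $d-1$ rivals. Every set of $d$ rivals therefore contains one whose signal is irrelevant to her, so the valuations have degree $d$. They are also $(d-1)$-self-bounding in the rivals' signals, and for $d=2$ they are affine and hence SOS.

At the profile $[d]$, some bidder $i\le d$ has $x_i\le1/d$. By (M), the same bound holds at $[d]-i$. There her value is 1 and every other value is at most $\varepsilon$, so the welfare is at most $1/d+\varepsilon$. Letting $\varepsilon\to0$ rules out every ratio below $d$.

## D Private Valuation Functions

In the model of [6], a bidder's *type* consists of her signal and her valuation function, and she reports both. Condition (M) still holds, for any two types of a bidder, when the other bidders' types are fixed.

**Theorem 3.** With private valuation functions, no ex post IC mechanism has approximation ratio below $2.04$. This holds for three bidders with binary signals and affine valuations with nonnegative coefficients.

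By Theorem 1, the same valuations admit a 2-approximation when they are public.

*Proof.* Suppose a mechanism is a $\rho$-approximation, where $\rho=2+\eta$ and, without loss of generality, $\eta\ge0$. Write $z_i=\rho x_i$. At every profile,
$$\sum_i z_i\le2+\eta\qquad\text{and}\qquad\sum_i z_iv_i\ge\mathrm{OPT}.$$

Call bidder $g$ *essential* if her value is positive and both rivals' values become zero when her signal is set to zero. An essential bidder has $z_g\ge1$. Indeed, replace her type by signal zero and a smaller positive constant valuation. She is then the only bidder with positive value, so $z_g\ge1$ at that profile, and (M) transfers the bound.

Now suppose an essential bidder has value $\varepsilon$, and her rivals $i,j$ have values $A>B$. Then $z_i+z_j\le1+\eta$ and $Az_i+Bz_j\ge A-\rho\varepsilon$. Consequently
$$z_i\ge1-\frac{\eta B+\rho\varepsilon}{A-B},\qquad z_j\le\frac{\eta A+\rho\varepsilon}{A-B}. \tag{5}$$

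Let $P$ be the profile with $s_1=s_3=1$, $s_2=0$ and
$$v_1=8s_3+\varepsilon,\qquad v_2=4s_1+6s_3,\qquad v_3=5s_1+\varepsilon.$$
We bound each allocation at $P$ from below, for small $\varepsilon>0$.

*Bidder 1.* Replace her type by $s_1=0$ and $v_1=8s_3$, which strictly lowers her value. The values become $(8,6,\varepsilon)$, and bidder 3 is essential. By (5) and (M),
$$z_1(P)\ge1-3\eta-O(\varepsilon).$$

*Bidder 3.* Replace her type by $s_3=0$ and $v_3=5s_1$, which strictly lowers her value. The values become $(\varepsilon,4,5)$, and bidder 1 is essential. By (5) and (M),
$$z_3(P)\ge1-4\eta-O(\varepsilon).$$

*Bidder 2.* Let $Q$ be obtained from $P$ by replacing $v_2$ with $(10-\varepsilon)s_3$. This strictly lowers her value, so $z_2(P)\ge z_2(Q)$. We bound the other two allocations at $Q$ from above.

- In $Q$, replace bidder 1's type by $s_1=0$ and $v_1=(8+2\varepsilon)s_3$, which strictly raises her value. The values become $(8+2\varepsilon,\,10-\varepsilon,\,\varepsilon)$, and bidder 3 is essential. By (5) and (M), $z_1(Q)\le5\eta+O(\varepsilon)$.
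- In $Q$, replace bidder 3's type by $s_3=0$ and $v_3=6s_1$, which strictly raises her value. Bidder 1 becomes essential, leaving at most $1+\eta$ for bidder 3. By (M), $z_3(Q)\le1+\eta$.

The values at $Q$ are $(8+\varepsilon,\,10-\varepsilon,\,5+\varepsilon)$. The welfare guarantee there gives
$$z_2(P)\ge z_2(Q)\ge\frac{10-8\cdot5\eta-5(1+\eta)}{10}-O(\varepsilon)=\frac12-\frac92\eta-O(\varepsilon).$$

Adding the three lower bounds, feasibility at $P$ requires
$$\frac52-\frac{23}{2}\eta-O(\varepsilon)\le2+\eta.$$
Letting $\varepsilon\to0$ gives $\eta\ge\frac1{25}$, that is, $\rho\ge2.04$. $\square$
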